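\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\FIXPA}{\ensuremath{\mathsf{FIXP}_a}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rexp}{\ensuremath{\mathbb{R}_{\exp}}}
\newcommand{\Texp}{\ensuremath{T_{\exp}}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{The complexity of approximating a limit of logit equilibria
of a game in strategic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the task of approximating a limit of logit quantal response
equilibria of a game in strategic form, as the noise tends to zero. We show
that this task is Turing equivalent to Tarski's problem of deciding the
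theory of the real numbers with exponentiation. This holds already for two
players and accuracy $1/3$. Unconditionally, we show that logit equilibria can
stay far from all their limits until the noise is inverse to a tower of
exponentials, and that the $n$-player task is polynomial time equivalent to
the two-player task, which is therefore \FIXPA-hard.
\end{abstract}

\section{Introduction}

A standard way of selecting among Nash equilibria is to let the players make
mistakes, and then let the mistakes vanish. Selten's {\em trembling hand
perfect} equilibrium \cite{Selten} arises in this way. So does the selection of
McKelvey and Palfrey \cite{MP}, in which a strategy with expected payoff $u$ is
played with probability proportional to $e^{\lambda u}$. The resulting {\em
logit equilibria} are a basic model of experimental economics. They are also
the equilibria of entropy regularized games, and tracing them as
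$\lambda\to\infty$ is a common method of computing a Nash equilibrium
\cite{Turocy}. We call any limit point of logit equilibria, as
$\lambda\to\infty$, a {\em logit limit}. This paper is about the complexity of
finding one.

Computing a Nash equilibrium of a two-player game is \PPAD-complete
\cite{DGP,CDT}. For three or more players, Etessami and Yannakakis \cite{EY}
showed that computing a profile within a given $\ell_\infty$-distance of a Nash
equilibrium is complete for their class \FIXPA, whose problems can be solved in
polynomial space. Etessami, Hansen, Miltersen and S{\o}rensen \cite{EHMS} then
showed that approximating a trembling hand perfect equilibrium is no harder.
Their proof is a quantitative form of Anderson's principle that ``almost implies
near'' \cite{Anderson}: once the mistakes are doubly exponentially unlikely,
every equilibrium with mistakes is close to a limit of such equilibria. The same
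approach was later applied to sequential and quasi-perfect equilibria
\cite{Etessami} and to proper equilibria \cite{HL}. These results suggest that
letting mistakes vanish never costs more than finding a Nash equilibrium.

We show that the logit model behaves very differently. Let \Texp\ be the set of
first-order sentences true in $\Rexp=(\RR,+,\cdot,<,0,1,\exp)$. Tarski
\cite{Tarski} asked whether \Texp\ is decidable. Macintyre and Wilkie \cite{MW}
proved that it is if Schanuel's conjecture holds, and that its decidability is
equivalent to a weak form of that conjecture. The question remains open; see
\cite{BG} for a recent account. Our main result is the following.

\begin{theorem}\label{thm-main}
For every $n\ge2$, the following task is Turing equivalent to deciding \Texp:
Given the integer payoff table of an $n$-player game $\Gamma$ and a rational
$\delta>0$, compute a rational strategy profile within $\ell_\infty$-distance
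$\delta$ of some logit limit of $\Gamma$. This remains true if $\delta$ is fixed
to $1/3$.
\end{theorem}

Thus an algorithm that locates a logit limit of every two-player game to within
$1/3$, {\em with any running time whatsoever}, exists if and only if Tarski's
question has a positive answer. Such an algorithm is free to choose which limit
to approximate. The lower bound therefore applies to every rule for selecting a
logit limit, including the one in \cite{MP} that follows the branch starting at
$\lambda=0$.

In practice one computes a logit equilibrium for some large $\lambda$ and stops.
Our second result concerns how large $\lambda$ has to be. Let $\tow(0)=1$ and
$\tow(k+1)=e^{\tow(k)}$.

\begin{theorem}\label{thm-rate}
\begin{enumerate}
\item[(a)] There is a constant $c$ such that for every $k\ge2$ there is a
two-player game with $O(k)$ strategies and integer payoffs of absolute value at
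most $k^c$, with the following property. One of its strategies has probability at
most $1/10$ in every logit equilibrium with $k^c\le\lambda\le\tow(k)$, and
probability at least $9/10$ in every logit limit.
\item[(b)] \Texp\ is decidable if and only if there is a computable function
$\Lambda(\Gamma,\delta)$ such that every logit equilibrium of $\Gamma$ with
$\lambda\ge\Lambda(\Gamma,\delta)$ is within distance $\delta$ of a logit limit.
This remains true for two players and $\delta=1/3$.
\end{enumerate}
\end{theorem}

So the doubly exponential bound of \cite{EHMS} has no elementary counterpart for
logit equilibria. Finally, the familiar gap between two and three players
disappears.

\begin{theorem}\label{thm-two}
Approximating a logit limit of a game with any number of players reduces in
polynomial time to approximating a logit limit of a two-player game, with
$\delta$ given in binary in both tasks. In particular, the two-player task is
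\FIXPA-hard.
\end{theorem}

The closest hardness results that we know of for equilibrium selection are those
of Goldberg, Papadimitriou and Savani \cite{GPS}. They proved
\PSPACE-completeness of finding the particular equilibria reached by several
other path-following methods. Outside game theory, Isac {\em et al.} \cite{IZBK}
showed that exact verification of neural networks with certain smooth activation
functions is equivalent to Tarski's problem. There, exponential functions and
exact comparisons are part of the instance. Our instance is a pair of integer
matrices, a solution always exists, and only constant accuracy is required.

\subsection{About the proof}

A logit limit is a Nash equilibrium, and the Nash equilibria of a two-player game
form a finite union of rational polytopes. The difficulty thus lies entirely in
{\em which} points of these polytopes are limits. This is decided by lower order
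terms in $1/\lambda$, and we show that these terms can be programmed. The
argument has four steps.

\begin{enumerate}
\item We first show (in Section~\ref{sec-sim}) that a two-player logit
equilibrium can multiply almost exactly, because sums of payoffs become products
of probabilities. It can also evaluate linear functions, with an error of order
$\lambda^{-2}$ that is proportional to the {\em logarithm} of the result. Since
multiplication is much more accurate than this, the error can be isolated and
used as a signal. We obtain a simulation of circuits with feedback, having
polynomial gates and exponential gates. The circuits also have access to a number
$\eta$ that tends to $0$ but is much larger than the error of the gates.

\item We next prove (in Section~\ref{sec-near}) that a profile that satisfies the
logit equations up to a tower-small error, for large $\lambda$, is near a logit
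limit. The height of the tower is linear in the number of strategies.

\item We then use $\eta$ (in Section~\ref{sec-proofs}) to test {\em exactly}
whether an exponential polynomial vanishes at a nonsingular zero of a system of
such polynomials. By theorems of Wilkie and of Macintyre and Wilkie, this is
enough to decide \Texp.

\item Finally, we iterate the exponential gate. This produces tower-small
constants, which give Theorem~\ref{thm-rate}(a). It also lets a two-player game
simulate an $n$-player game with tower-small error, which by step 2 gives
Theorem~\ref{thm-two}. Repeated exponentiation here plays the role that repeated
squaring plays in \cite{EHMS}.
\end{enumerate}

Simulating circuits with feedback by games is an idea from \cite{DGP,CDT}, and
our pairing of row and column strategies resembles imitation games \cite{MT}.

\section{Definitions and Preliminaries}

\subsection{Game-theoretic notions}

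A game $\Gamma$ is given by its payoff table. We number the pure strategies of
all players together as $1,\dots,m$, and write $a\sim b$ if $a$ and $b$ belong to
the same player. A strategy profile is then a vector $x\in[0,1]^m$, and all
distances are in the $\ell_\infty$-norm. Let $U_a(x)$ be the expected payoff that
the owner of $a$ gets by playing $a$ against $x$. It is a polynomial in $x$. A
{\em logit equilibrium at $\lambda\ge0$} is a profile $x$ with
\[
x_a=\frac{e^{\lambda U_a(x)}}{\sum_{b\sim a}e^{\lambda U_b(x)}}
\qquad\text{for all }a .
\]
One exists by Brouwer's theorem. It is fully mixed, and it satisfies
\begin{equation}\label{eq-odds}
\log(x_a/x_b)=\lambda\,(U_a(x)-U_b(x))\qquad\text{for }a\sim b,
\end{equation}
where $\log$ is the natural logarithm. A {\em logit limit} is the limit of a
sequence of logit equilibria at parameters tending to infinity. The logit limits
form a non-empty compact set, and they are Nash equilibria \cite{MP}.

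Multiplying all payoffs by the same positive number only rescales $\lambda$, so
we may use rational payoffs. Adding players who have a single strategy changes
nothing, so lower bounds for two players hold for every $n\ge2$.

\subsection{Logical notions}

Turing equivalence in Theorem~\ref{thm-main} means that the task can be solved
with an oracle for \Texp, and that \Texp\ can be decided with any oracle that
solves the task.

Let $\cM_\ell=\mathbb{Z}[X_1,\dots,X_\ell,e^{X_1},\dots,e^{X_\ell}]$. A {\em
nonsingular zero} of $f=(f_1,\dots,f_\ell)\in\cM_\ell^\ell$ is a point of
$\RR^\ell$ where $f$ vanishes and the Jacobian $f'$ is invertible. Every
existential sentence about \Rexp\ can be effectively rewritten as ``$g$ has a real
zero'' for some $g\in\cM_\ell$. To do so, name all subterms by variables, replace
$t>0$ by $ts^2=1$ and $t\ne0$ by $ts=1$, and combine equations using products and
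sums of squares. We use three known results, all of them unconditional.

\begin{enumerate}
\item[(F1)] (Wilkie \cite{Wilkie}.) The structure \Rexp\ is o-minimal. We use the
standard consequences \cite{Dries}: definable choice, curve selection, and that a
definable set has finitely many connected components, each definable and
definably path connected. Also, the germs at $+\infty$ of definable functions form
a {\em Hardy field} $\cH$. This is a field closed under differentiation, in which
every element is eventually of constant sign and has a limit in
$\RR\cup\{\pm\infty\}$.

\item[(F2)] (Wilkie \cite[Theorem 5.1]{Wilkie}; see also \cite{MW}.) If
$g\in\cM_\ell$ has a real zero, then it has a zero that is a nonsingular zero of
some $f\in\cM_\ell^\ell$.

\item[(F3)] (Macintyre and Wilkie \cite{MW}.) There is a recursive subset of
\Texp\ which, together with the existential sentences in \Texp, axiomatizes \Texp.
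\end{enumerate}

\subsection{Circuits}

Write $[t]=\max(0,\min(1,t))$. Let $E(t)=e^{-1/t}$ for $0<t\le1$, and $E(0)=0$.
The function $E$ is increasing and $1$-Lipschitz, and $E(t)\le t$. With $\exp_k$
denoting the $k$-fold iterate of $\exp$, the $k$-fold iterate of $E$ is
$E^k(t)=1/\exp_k(1/t)$.

A {\em circuit} has variables $\xi_1,\dots,\xi_d$ and a parameter $\eta$. Each
variable $\xi_i$ has exactly one {\em gate}, which is of the form
\[
\xi_i=[H(\xi,\eta)]\qquad\text{or}\qquad \xi_i=E(\xi_j),
\]
where $H$ is a rational polynomial given as a list of terms. Cycles are allowed.
We call $\xi_1$ the {\em output}. An {\em $\epsilon$-solution at $\eta$} is a point
of $[0,1]^d$ at which the two sides of each gate differ by at most $\epsilon$. The
{\em weight} of the circuit is the least integer $S\ge2$ that bounds $d$ and, for
each $H$, its degree, its number of terms, and the sum of the absolute values of
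its coefficients.

\begin{lemma}[Feedback]\label{lem-feedback}
Suppose that $u\in[0,1]$ and $|u-[u+t]|\le\epsilon$.
\begin{enumerate}
\item[(a)] If $t>\epsilon$ then $u\ge1-\epsilon$, and if $t<-\epsilon$ then
$u\le\epsilon$.
\item[(b)] If $t=a-ub$ with $0\le a\le b$, then $|t|\le\epsilon\max(1,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t>\epsilon$ and $u<1-\epsilon$, then $[u+t]>u+\epsilon$, a contradiction. The
other half of (a) is symmetric. For (b), if $t>\epsilon$ then
$t\le a-(1-\epsilon)b\le\epsilon b$, and if $t<-\epsilon$ then
$t\ge-\epsilon b$. \qed
\end{proof}

\section{Simulating circuits by two-player games}\label{sec-sim}

In a two-player game we write $x$ and $y$ for the mixed strategies of the row
player and the column player.

\begin{theorem}\label{thm-sim}
Given a circuit $\cC$ of weight $S$, one can compute in polynomial time a
two-player game $G(\cC)$, with distinguished rows $0,P_1,\dots,P_d,Q$, such that
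the following holds for $K=S^c$, where $c$ is an absolute constant. If $(x,y)$ is
a logit equilibrium of $G(\cC)$ at $\lambda\ge K$, then $x(0)\ge1/K$ and
\begin{enumerate}
\item[(a)] the ratios $\xi_i=x(P_i)/x(0)$ form a $K\eta^2$-solution of $\cC$ at
some $\eta\in[\lambda^{-1/6},\lambda^{-1/8}]$;
\item[(b)] $x(Q)\le1/10$ if $\xi_1\le1/5$, and $x(Q)\ge9/10$ if $\xi_1\ge4/5$.
\end{enumerate}
The number of strategies is linear in the number of variables and terms of $\cC$.
The payoffs are at most $K$ in absolute value, and they are multiples of $1/12$ if
$\cC$ has integer coefficients.
\end{theorem}

For example, the circuit $\xi_1=E(\xi_2)$, $\xi_2=[1]$ gives a two-player game in
which $x(P_1)/x(0)=1/e$ in every logit limit.

The proof occupies the rest of this section and goes through an intermediate
object. A {\em network} consists of nodes with positive values $p_1,\dots,p_r$,
monomials $\mu_j(p)=\prod_kp_k^{c_{jk}}$ for $j=1,\dots,s$, a {\em cap} $M\ge2$,
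and for each node $k$ an affine function $f_k(q)=b_k+\sum_ja_{kj}q_j$. All the
data are rational, and exponents may be negative. The {\em rule} of node $k$ is the
expression $F_k(p)=f_k(\mu_1(p),\dots,\mu_s(p))$. Let $L\ge1$ be an integer with
$|b_k|+\sum_j|a_{kj}|\le L$ for all $k$. Let $S'$ bound $r,s,L,M$ and each
$\sum_k|c_{jk}|$.

Throughout this section, $O(\cdot)$ hides factors polynomial in $S'$, and we assume
that $\lambda$ exceeds a sufficiently large fixed polynomial in $S'$.

The {\em game of the network} has rows $0,P_k,Q_j$ and columns $0,V_k,W_j$. Row $0$
and column $0$ always have payoff $0$. The other payoffs are given by the following
linear forms in the opponent's mixed strategy:
\[
\begin{array}{ll@{\qquad}ll}
P_k: & y(V_k)-y(0), & V_k: & b_kx(0)+\sum_ja_{kj}x(Q_j)-x(P_k),\\[3pt]
Q_j: & \sum_kc_{jk}\bigl(y(V_k)-y(0)\bigr)-y(W_j), &
W_j: & 4L\bigl(x(Q_j)-Mx(0)\bigr).
\end{array}
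\]
Fix a logit equilibrium $(x,y)$ at $\lambda$, and put
\begin{gather*}
p_k=\frac{x(P_k)}{x(0)},\quad q_j=\frac{x(Q_j)}{x(0)},\quad
v_k=\frac{y(V_k)}{y(0)},\quad w_j=\frac{y(W_j)}{y(0)},\\
\alpha=\frac1{\lambda y(0)},\quad \beta=\frac1{\lambda x(0)},\quad
\omega(t)=\beta\log(1+\alpha\log t).
\end{gather*}
The function $\omega$ is increasing on its domain, and $\omega(1)=0$.

\begin{lemma}\label{lem-network}
Both $\alpha$ and $\beta$ lie between $1/\lambda$ and $O(1/\lambda)$. For every
node $k$, we have $p_k\le2LM$ and
\begin{equation}\label{eq-node}
p_k+\omega(p_k)=f_k(q).
\end{equation}
For every $j$ we have $q_j\le\mu_j(p)$, and $q_j\ge\mu_j(p)-\lambda^{-5}$ if
$\mu_j(p)\le M-1$.
\end{lemma}
\begin{proof}
Comparing each strategy with strategy $0$ in (\ref{eq-odds}) gives
\begin{align}
\alpha\log p_k&=v_k-1,\label{e1}\\
\alpha\log q_j&=\textstyle\sum_kc_{jk}(v_k-1)-w_j,\label{e2}\\
\beta\log v_k&=f_k(q)-p_k,\label{e3}\\
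\beta\log w_j&=4L(q_j-M).\label{e4}
\end{align}
Equations (\ref{e1}) and (\ref{e3}) give (\ref{eq-node}). Also
$\lambda\beta=1+\sum p_k+\sum q_j$ and $\lambda\alpha=1+\sum v_k+\sum w_j$, so
$\alpha,\beta\ge1/\lambda$.

Let $\bar q=\max(1,q_1,\dots,q_s)$ and $\bar v=\max(1,v_1,\dots,v_r)$. If $p_k>1$,
then $p_k<f_k(q)$ by (\ref{eq-node}). Hence $p_k\le L\bar q$ for all $k$, and
$\beta\le3S'L\bar q/\lambda$. By (\ref{e3}), $\beta\log\bar v\le L\bar q$. Since
$|v_k-1|\le\bar v$, equation (\ref{e2}) shows that
\begin{equation}\label{eq-cap}
q_j>1\quad\text{implies}\quad w_j<S'\bar v .
\end{equation}
Suppose that $\bar q=q_j>2M$. Then $\beta\log w_j\ge2L\bar q$ by (\ref{e4}), so
\[
\log(w_j/\bar v)\ge L\bar q/\beta\ge\lambda/(3S')>\log S'.
\]
This contradicts (\ref{eq-cap}). Therefore $\bar q\le2M$, $p_k\le2LM$, and
$\beta=O(1/\lambda)$.

Now (\ref{e1}) gives $\bar v\le1+\alpha\log(2LM)$. If $w_j>1$, then $q_j>M$ by
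(\ref{e4}). So (\ref{eq-cap}) gives $w_j\le S'\bar v$ for all $j$. It follows that
\[
\lambda\alpha\le(1+r+sS')\bigl(1+\alpha\log(2LM)\bigr),
\]
and since $\lambda$ is large, $\alpha=O(1/\lambda)$.

Finally, (\ref{e1}) and (\ref{e2}) give $q_j=\mu_j(p)e^{-w_j/\alpha}\le\mu_j(p)$. If
$\mu_j(p)\le M-1$, then $w_j\le e^{-4L/\beta}$ by (\ref{e4}). Hence
$\mu_j(p)-q_j\le M\lambda e^{-4L/\beta}\le\lambda^{-5}$. \qed
\end{proof}

Call a node {\em unsaturated} if every monomial in its rule has value at most
$M-1$. For such a node, $f_k(q)=F_k(p)+O(\lambda^{-5})$. From now on we use the same
letter for a node and its value. We assume that the network has a node $z$ whose
rule is the constant $0$, and we put
\[
\tau=\alpha\beta,\qquad h=z^{1/6},\qquad \kappa=\tau/h^3 .
\]
Note that powers of $h$ are monomials and may be used in rules. Part (c) of the next
lemma is the source of logarithms.

\begin{lemma}\label{lem-nodes}
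\begin{enumerate}
\item[(a)] $\tau\le z\le3\tau\log\lambda$, and
$\lambda^{-1/3}\le h\le\lambda^{-1/4}$.
\item[(b)] An unsaturated node $k$ has value $p_k=\max(0,F_k(p))+O(h^6)$.
\item[(c)] Suppose that an unsaturated node $A$ has rule $h^3a$, where $a$ is an
expression with value in $[h,2]$. Then
\[
a-A/h^3=\kappa\bigl(\log a+3\log h+O(h^2)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\lambda^{-2}\le\tau=O(\lambda^{-2})$, and $\omega(t)\le\tau\log t$ on the
domain of $\omega$. For $\lambda^{-2}\le t\le1$ we have $|\alpha\log t|\le1/2$, and
so
\begin{equation}\label{eq-omega}
\omega(t)=\tau\bigl(\log t+O(\lambda^{-1}\log^2\lambda)\bigr).
\end{equation}

(a) By (\ref{eq-node}), $z=-\omega(z)$. Thus $z<1$ and $z\ge\tau\log(1/z)$. As
$\tau<1/e$, this forces $z\ge\tau\ge\lambda^{-2}$. Then (\ref{eq-omega}) gives
$z\le3\tau\log\lambda\le\lambda^{-3/2}$. The bounds on $h$ follow.

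(b) If $p_k\ge z$, then $-z=\omega(z)\le\omega(p_k)\le\tau\log(2LM)$, so
$p_k=f_k(q)+O(z)$. If $p_k<z$, then $f_k(q)=p_k+\omega(p_k)<0$. Since $p_k>0$, in
both cases $p_k=\max(0,f_k(q))+O(z)$. Now use $\lambda^{-5}\le z=h^6$.

(c) By (b) and $a\ge h$, we have $A=h^3a\,(1+O(h^2))$. In particular
$\lambda^{-2}\le A\le1$. Since $\lambda^{-1}\log^2\lambda\le h^2$, equation
(\ref{eq-omega}) gives $\omega(A)=\tau(\log a+3\log h+O(h^2))$. On the other hand,
$h^3a-A=\omega(A)+O(\lambda^{-5})$ and $\lambda^{-5}\le\tau h^2$. Divide by $h^3$.
\qed
\end{proof}

\paragraph{The network of a circuit.}
Let $\eta=h^{1/2}=z^{1/12}$. Besides $z$, the network has the following nodes.
\begin{itemize}
\item Nodes $A$ and $A'$ with rules $h^3$ and $h^3(1+h)$. For each gate
$\xi_i=E(\xi_j)$, a node $A_i$ with rule $h^3(h+\xi_i)$. We call these nodes {\em
probes}. For a probe $B$ with rule $h^3a$, let $\Delta(B)$ be the expression
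$a-B/h^3$.
\item For each variable of $\cC$, a node $\xi_i'$ with rule $1-H_i$ and a node
$\xi_i$ with rule $1-\xi_i'$. For a polynomial gate, $H_i$ is its polynomial in
$\xi$ and $\eta$. For a gate $\xi_i=E(\xi_j)$, we let $H_i=\xi_i-G_i$, where
\[
G_i=h\,\xi_j\bigl(\Delta(A_i)-\Delta(A)\bigr)+\Delta(A')-\Delta(A).
\]
\item A node $u$ with rule $2\xi_1$.
\end{itemize}
The monomials of the network are those occurring in the rules, and one extra
monomial $u^N$. Here $N$ is the least integer with $(3/2)^N\ge10T$, where
$T=(1+r+s)(3L+1)$. (The numbers $r,s,L$ do not depend on $N$.) The cap is
$M=3L+2+3^N$. Thus $S'$ can be taken polynomial in $S$.

Let $G(\cC)$ be the game of this network, let $P_i$ be the row of the node $\xi_i$,
and let $Q$ be the row of the monomial $u^N$. The claims about the size and the
payoffs of $G(\cC)$ are immediate, and $x(0)=1/(\lambda\beta)\ge1/K$ by
Lemma~\ref{lem-network}. The bounds on $\eta$ follow from Lemma~\ref{lem-nodes}(a).
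It remains to prove the following two lemmas.

\begin{lemma}\label{lem-gates}
The values $\xi_1,\dots,\xi_d$ form an $O(h)$-solution of $\cC$ at $\eta$.
\end{lemma}
\begin{proof}
We first check, in a suitable order, that all nodes are unsaturated. The affine
function of the node $\xi_i$ is $1-q_j$ for some $j$, so it is less than $1$.
Whether or not this node is saturated, (\ref{eq-node}) gives $0<\xi_i\le1$. Hence the
probes and $u$ are unsaturated, $u\le3$, and every probe is at most $3h^3$. Therefore
all monomials in $H_i$ are at most $3$. So $\xi_i'$ is unsaturated, and
$\xi_i'\le3L+1$. Then $\xi_i$ is unsaturated too.

Applying Lemma~\ref{lem-nodes}(b) to $\xi_i'$ and to $\xi_i$ gives
\[
|\xi_i-[H_i]|\le\epsilon_0,\qquad\text{where }\epsilon_0=O(h^6).
\]
This settles the polynomial gates. Consider a gate $\xi_i=E(\xi_j)$, and put
$\sigma=\xi_j\log(h+\xi_i)+1$. By Lemma~\ref{lem-nodes}(c),
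\[
G_i=\kappa\bigl(h\,\xi_j\log(h+\xi_i)+\log(1+h)+O(h^2)\bigr)
=\kappa h\,(\sigma+O(h)).
\]
By Lemma~\ref{lem-nodes}(a), $\kappa h\ge h^4/(3\log\lambda)$, so
$\epsilon_0/(\kappa h)=O(h)$. Lemma~\ref{lem-feedback}(a) therefore yields a positive
$\gamma=O(h)$ such that $\sigma>\gamma$ implies $\xi_i\le h$, and $\sigma<-\gamma$
implies $\xi_i\ge1-h$. The second case is impossible, because $\xi_i\ge1-h$ makes
$\sigma\ge1$. We conclude that
\[
h+\xi_i\ge e^{-(1+\gamma)/\xi_j},\qquad\text{and either }\
\xi_i\le h\ \text{ or }\ h+\xi_i\le e^{-(1-\gamma)/\xi_j}.
\]
For every $t>0$, the function $b\mapsto e^{-b/t}$ is $1$-Lipschitz on $[1/2,\infty)$.
Hence $|\xi_i-E(\xi_j)|\le h+\gamma=O(h)$. \qed
\end{proof}

\begin{lemma}\label{lem-output}
If $\xi_1\le1/5$ then $x(Q)\le1/10$, and if $\xi_1\ge4/5$ then $x(Q)\ge9/10$.
\end{lemma}
\begin{proof}
As $u\le3$, Lemma~\ref{lem-network} gives $x(Q)/x(0)=u^N+O(\lambda^{-5})$. By the
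preceding proof, all nodes and all other monomials are at most $3L+1$. So the other
rows have total probability between $x(0)$ and $Tx(0)$. If $\xi_1\le1/5$, then
$u\le1/2$ and $x(Q)\le2^{-N}\le1/10$. If $\xi_1\ge4/5$, then $u\ge3/2$ and
$x(Q)/x(0)\ge9T$. \qed
\end{proof}

Since $h=\eta^2$, Lemmas~\ref{lem-gates} and \ref{lem-output} complete the proof of
Theorem~\ref{thm-sim}.

\section{Almost implies near}\label{sec-near}

The qualitative form of Anderson's principle holds for logit equilibria, just as it
does for the trembles of \cite{EHMS}.

\begin{lemma}\label{lem-near}
For every $\Gamma$ and $\delta>0$ there is a $\Lambda$ such that every logit
equilibrium at $\lambda\ge\Lambda$ is within distance $\delta$ of a logit limit.
\end{lemma}
\begin{proof}
Otherwise some sequence of logit equilibria with $\lambda\to\infty$ stays at distance
more than $\delta$ from all logit limits. It has a convergent subsequence, whose limit
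is a logit limit. This is absurd. \qed
\end{proof}

For Theorem~\ref{thm-two} we need to allow the equilibrium conditions to hold only
approximately. For $x\in[0,1]^m$ and $t>0$, define
\[
Z_a(x,t)=e^{t(U_a(x)-2)},\qquad
R(x,t)=\sum_a\Bigl(Z_a(x,t)-x_a\sum_{b\sim a}Z_b(x,t)\Bigr)^2 .
\]
Then $R(x,t)=0$ if and only if $x$ is a logit equilibrium at $\lambda=t$. The next
lemma is an inequality of {\L}ojasiewicz type, related to those known for Pfaffian
functions \cite{Gabrielov}. We give a direct proof. It combines derivations of
exponential fields, as in \cite{Kirby}, with Rosenlicht's bound on growth in Hardy
fields \cite{Rosenlicht}.

\begin{lemma}\label{lem-loj}
Let $B\subseteq[0,1]^m$ be a closed box that contains no logit limit, and let
$k=2m+2$. For all sufficiently large $t$ and all $x\in B$, we have
$R(x,t)\ge1/\exp_k(t)$.
\end{lemma}
\begin{proof}
Let $\rho(t)=\min_{x\in B}R(x,t)$. By compactness, $\rho(t)>0$ for large $t$. Choose a
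definable minimizer $x(t)$, and regard $t$, $x_a=x_a(t)$, $Z_a=Z_a(x(t),t)$ and $\rho$
as elements of the Hardy field $\cH$. For each $a$, either $x_a$ is eventually equal to
an endpoint of its interval, and so is a constant, or $\partial R/\partial x_a$
eventually vanishes at $(x(t),t)$. The field $\FF=\RR(t,x,Z)\subseteq\cH$ contains
$\rho$ and has transcendence degree at most $2m+1$ over $\RR$.

\paragraph{A subfield that contains $\rho$ and is closed under differentiation.}
Call an $\RR$-linear derivation $\vartheta:\FF\to\cH$ {\em compatible} if
$\vartheta Z_a=Z_a\,\vartheta\bigl(t(U_a(x)-2)\bigr)$ for all $a$. The derivation
$D=d/dt$ is compatible. Let $\cD$ be the set of compatible derivations with values in
$\FF$. It is closed under commutators, because $\vartheta Z=Z\,\vartheta s$ and
$\vartheta'Z=Z\,\vartheta's$ imply $[\vartheta,\vartheta']Z=Z\,[\vartheta,\vartheta']s$.
Put
\[
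\cD_0=\{\vartheta\in\cD:\vartheta t=0\},\qquad
\FF_0=\{f\in\FF:\vartheta f=0\text{ for all }\vartheta\in\cD_0\}.
\]
Then $\FF_0$ is a field. For $\vartheta\in\cD_0$, the chain rule gives
$\vartheta\rho=\sum_a(\partial R/\partial x_a)\,\vartheta x_a$. Every term of this sum
is zero, so $\rho\in\FF_0$.

A compatible derivation is determined by its values on the generators $t,x,Z$. The
possible tuples of values are the solutions of a homogeneous linear system with
coefficients in $\FF$. Since $Dt=1$, linear algebra gives $\vartheta_1\in\cD$ with
$\vartheta_1t=1$, and shows that $D-\vartheta_1$ is an $\cH$-linear combination of
elements of $\cD_0$. So for $f\in\FF_0$ we have $Df=\vartheta_1f\in\FF$. Moreover, if
$\vartheta\in\cD_0$ then $[\vartheta,\vartheta_1]\in\cD_0$, and hence
$\vartheta\vartheta_1f=[\vartheta,\vartheta_1]f+\vartheta_1\vartheta f=0$. Thus $\FF_0$
is closed under $D$.

\paragraph{Growth in this subfield.}
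All inequalities below are meant for large $t$. If the lemma fails, then $f_k=1/\rho$
satisfies $f_k\ge\exp_k(t)$. For $j=k,\dots,2$, define
\[
f_{j-1}=2\,Df_j/f_j=2\,D\log f_j\in\FF_0 .
\]
By downward induction, $f_j\ge\exp_j(t)$ for all $j\ge1$. Indeed, if
$f_{j-1}<D\exp_{j-1}(t)$, then integrating gives
$\log f_j\le\frac12\exp_{j-1}(t)+O(1)$, contrary to $f_j\ge\exp_j(t)$. So
$f_{j-1}\ge D\exp_{j-1}(t)\ge\exp_{j-1}(t)$.

Next, $1/\log f_j$ tends to $0$. Its derivative has a limit, which must then also be
$0$. This gives $f_{j-1}\le(\log f_j)^2$. Hence $f_1,\dots,f_k$ all tend to infinity,
and each is smaller than every positive power of the next. In a non-zero real polynomial
in $f_1,\dots,f_k$, one monomial therefore dominates all the others. So these $k=2m+2$
elements of $\FF$ are algebraically independent over $\RR$, a contradiction. \qed
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

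\subsection{An exact zero test}

A {\em certificate} consists of $f\in\cM_\ell^\ell$, a point $X^0\in\mathbb{Q}^\ell$, a
rational $\rho>0$, and a rational $\ell\times\ell$ matrix $J$, such that
\[
\|Jf(X^0)\|<\rho/2,\qquad
\|I-Jf'(X)\|<1/2\ \text{ for all }X\in B=X^0+[-\rho,\rho]^\ell .
\]
Here matrices carry the $\ell_\infty$ operator norm. For a certificate, $J$ is
invertible, and $\Phi(X)=X-Jf(X)$ maps $B$ into itself and is $\frac12$-Lipschitz. So
$f$ has exactly one zero in $B$, which we call the {\em zero of the certificate}.

Conversely, every nonsingular zero $\zeta$ of $f$ is the zero of some certificate: take
$J$ close to $f'(\zeta)^{-1}$, then $\rho$ small, and then $X^0$ close to $\zeta$. The
conditions above are strict inequalities between computable functions on a compact box,
so the certificates are recursively enumerable. The {\em zero test} is the following
problem: given a certificate with zero $\zeta$, and $g\in\cM_\ell$, decide whether
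$g(\zeta)=0$.

\begin{lemma}\label{lem-logic}
\Texp\ is decidable with an oracle for the zero test.
\end{lemma}
\begin{proof}
By (F2), $g\in\cM_\ell$ has a real zero if and only if it vanishes at the zero of some
certificate. So with the oracle we can enumerate the existential sentences in \Texp. By
(F3), we can then enumerate all of \Texp. To decide a sentence, wait until it or its
negation appears. \qed
\end{proof}

\begin{lemma}\label{lem-zero}
From an instance of the zero test one can compute a two-player game with a row $Q$, such
that $x(Q)\le1/10$ in every logit limit if $g(\zeta)=0$, and $x(Q)\ge9/10$ in every logit
limit if $g(\zeta)\ne0$.
\end{lemma}
\begin{proof}
In this proof, constants in $O(\cdot)$ may depend on the instance. Start with circuit
variables $u=(u_1,\dots,u_\ell)$, whose gates we specify later. Call a function $\phi$ on
$[0,1]^\ell$ {\em representable} if we can add auxiliary variables with gates, and give a
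polynomial $H_\phi$ in all the variables, with the following property. Whenever all
variables lie in $[0,1]$ and the auxiliary gates hold within $\epsilon$, we have
$H_\phi=\phi(u)+O(\epsilon)$.

Rational polynomials are representable, and so are sums and products of representable
functions. Let $\phi$ be representable.
\begin{itemize}
\item If $0\le\phi\le1$, then $E(\phi)$ is represented by $w'$, with gates $w=[H_\phi]$
and $w'=E(w)$.
\item If $\phi\ge1$, then $1/\phi$ is represented by $w$, with gate $w=[w+1-wH_\phi]$.
Indeed, $w=[w+1-w\phi(u)]+O(\epsilon)$, and Lemma~\ref{lem-feedback}(b) applies.
\end{itemize}
In particular, the constant $e=3/(3E(1))$ is representable. If $\phi$ is a rational affine
function, choose a positive integer $N$ with $N-\phi\ge1$ on the cube. Then
$e^\phi=e^N\,E(1/(N-\phi))$ is representable.

Let $X(u)=X^0+\rho(2u-\mathbf{1})$, which maps $[0,1]^\ell$ onto $B$. We have shown,
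effectively, that $g\circ X$ and the coordinates of $\Psi=X^{-1}\circ\Phi\circ X$ are
representable. Complete the circuit $\cC$ with the gates
\[
u_i=[H_{\Psi_i}]\quad(i=1,\dots,\ell),\qquad
\xi_1=[\,\xi_1+H_{g\circ X}^2-\eta\,],
\]
where the output $\xi_1$ is a new variable.

Consider logit equilibria of $G(\cC)$ with $\lambda\to\infty$. By Theorem~\ref{thm-sim},
they give $\epsilon$-solutions at $\eta$, with $\epsilon=K\eta^2$ and $\eta\to0$. The map
$\Psi$ sends the cube into itself, so $\|u-\Psi(u)\|=O(\eta^2)$. As $\Psi$ is
$\frac12$-Lipschitz, $\|X(u)-\zeta\|=O(\eta^2)$. Therefore
\[
H_{g\circ X}^2-\eta=g(\zeta)^2-\eta+O(\eta^2).
\]
For small $\eta$, this is less than $-\epsilon$ if $g(\zeta)=0$, and greater than
$\epsilon$ if $g(\zeta)\ne0$. By Lemma~\ref{lem-feedback}(a), $\xi_1$ tends to $0$ in the
first case and to $1$ in the second. Now apply Theorem~\ref{thm-sim}(b). \qed
\end{proof}

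\subsection{Proof of Theorem \ref{thm-main}}

Suppose that we have an oracle for the task, with two players and $\delta=1/3$. Apply it
to the game of Lemma~\ref{lem-zero}. The profile returned gives $Q$ probability less than
$1/2$ if $g(\zeta)=0$, and more than $1/2$ otherwise. This solves the zero test, and
Lemma~\ref{lem-logic} shows that we can decide \Texp.

Conversely, from $\Gamma$ we can write down a first-order formula over \Rexp\ saying that
$x$ is a logit limit. With an oracle for \Texp, we go through all rational profiles $x'$
and ask whether some logit limit is within distance $\delta$ of $x'$. Since logit limits
exist, the search ends. \qed

\begin{remark}
Theorem~\ref{thm-main} also holds if we insist, as in \cite{MP}, on the limit of a
continuous path of logit equilibria that starts at $\lambda=0$ and has
$\lambda\to\infty$. The lower bound is immediate. For the upper bound, consider the set of
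pairs $(\lambda,x)$ such that $x$ is a logit equilibrium at $\lambda$. It has a single
point with $\lambda=0$, and by Browder's theorem \cite{Browder} the connected component of
this point is unbounded. By (F1), there is a definable path of the required kind, and it
converges. With an oracle for \Texp, we can search for a formula and a rational profile
$x'$ such that, for some values of its parameters, the formula defines such a path with
limit within $\delta$ of $x'$.
\end{remark}

\subsection{Proof of Theorem \ref{thm-rate}}

(a) Let $\cC$ be the circuit with output $\xi_1$ and gates
\[
u_0=[1],\qquad u_{j+1}=E(u_j)\quad(0\le j<k),\qquad \xi_1=[\,\xi_1+u_k-\eta\,].
\]
Its weight is $O(k)$, so the number $K$ of Theorem~\ref{thm-sim} is polynomial in $k$.
Since $E$ is $1$-Lipschitz, a $K\eta^2$-solution satisfies
\[
|u_k-1/\tow(k)|\le(k+1)K\eta^2 .
\]
Take a logit equilibrium of $G(\cC)$ at $\lambda$. If $\lambda\ge k^c$ for a suitable
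constant $c$, then $\eta\le\lambda^{-1/8}$ is so small that $(k+1)K\eta^2\le\eta/5$. If
also $\lambda\le12\tow(k)$, then $\eta\ge(12\tow(k))^{-1/6}\ge4/\tow(k)$, as $k\ge2$.
Hence $u_k-\eta\le-\eta/2<-K\eta^2$. By Lemma~\ref{lem-feedback}(a),
$\xi_1\le K\eta^2\le1/5$, and so $x(Q)\le1/10$.

On the other hand, as $\lambda\to\infty$ we have $u_k-\eta\to1/\tow(k)>0$. So $\xi_1\to1$,
and $x(Q)\ge9/10$ in every logit limit. Multiplying the payoffs by $12$ makes them integers
and divides $\lambda$ by $12$, which gives the required game.

\medskip\noindent
(b) If \Texp\ is decidable, search for a positive integer $\Lambda$ that satisfies the
conclusion of Lemma~\ref{lem-near}. That conclusion is a first-order sentence, so the
search is effective.

Conversely, suppose that such a bound is computable for two players and $\delta=1/3$. Given
an instance of the zero test, form the game of Lemma~\ref{lem-zero}, and compute an integer
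$\Lambda$ at least as large as its bound. At $\lambda=\Lambda$, all logit equilibria have
$x(Q)<1/2$ if $g(\zeta)=0$, and all have $x(Q)>1/2$ otherwise. So exactly one of the two
polytopes of profiles given by $x(Q)\le1/2$ and by $x(Q)\ge1/2$ contains no logit
equilibrium at $\Lambda$. On that polytope, the Lipschitz function $R(\cdot,\Lambda)$ of
Section~\ref{sec-near} has a positive minimum, which can be verified on a fine enough grid.
Searching for this verification on both polytopes in parallel solves the zero test. By
Lemma~\ref{lem-logic}, \Texp\ is decidable. \qed

\subsection{Proof of Theorem \ref{thm-two}}

Let $\Gamma$ have $m$ pure strategies in total. By shifting and scaling the payoffs, we may
assume that every $U_a$ maps the whole cube $[0,1]^m$ into $[0,1]$. Let $k=2m+2$. The
circuit $\cC$ has the gates
\[
\theta_0=[\,\theta_0+\eta-\theta_k\,],\qquad\theta_{j+1}=E(\theta_j)\quad(0\le j<k),
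\]
and for every pure strategy $a$, the gates
\begin{gather*}
s_a=\bigl[\,s_a+\theta_0-s_a(2-U_a(X))\,\bigr],\qquad w_a=E(s_a),\\
X_a=\Bigl[\,X_a+w_a-X_a\sum_{b\sim a}w_b\,\Bigr].
\end{gather*}
Any variable may serve as the output. The circuit has polynomial size and weight, so
$G(\cC)$ can be computed in polynomial time.

Take a logit limit of $G(\cC)$, and let $X^*$ be the vector of its ratios $x(P_i)/x(0)$ for
the variables $X_a$. We claim that $X^*$ is a logit limit of $\Gamma$. By
Theorem~\ref{thm-sim}, $X^*$ is the limit of the $X$-parts of a sequence of
$\epsilon$-solutions at $\eta$, with $\epsilon=K\eta^2$ and $\eta\to0$. Below, constants in
$O(\cdot)$ may depend on $\Gamma$, and $\eta$ is small.

We have $\theta_k=E^k(\theta_0)+O(\eta^2)$. If $\eta-\theta_k>\epsilon$, then
$\theta_0\ge1-\epsilon$ by Lemma~\ref{lem-feedback}(a). This makes
$\theta_k\ge E^k(1)-O(\eta^2)>\eta$, a contradiction. If $\eta-\theta_k<-\epsilon$, then
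$\theta_0\le\epsilon$. This makes $\theta_k=O(\eta^2)<\eta$, again a contradiction. So
$\theta_0>0$, and $t=1/\theta_0$ satisfies
\[
1/\exp_k(t)=E^k(\theta_0)=\eta+O(\eta^2).
\]
In particular, $t\to\infty$. By Lemma~\ref{lem-feedback}(b),
$s_a=\theta_0/(2-U_a(X))+O(\eta^2)$, and so $w_a=Z_a(X,t)+O(\eta^2)$. Applying
Lemma~\ref{lem-feedback}(b) to the gates of the $X_a$ now gives
\[
R(X,t)=O(\eta^4)<1/\exp_k(t).
\]
Suppose that $X^*$ is not a logit limit of $\Gamma$. The set of logit limits is closed, so
some closed box $B$ avoids it and is a neighborhood of $X^*$ in the cube. Eventually
$X\in B$, and the last inequality contradicts Lemma~\ref{lem-loj}. This proves the claim.

Since $x(0)\ge1/K$, a profile within distance $\delta'\le1/(2K)$ of a logit limit of
$G(\cC)$ gives $X^*$ to within $4K\delta'$. Take $\delta'$ to be a sufficiently small
constant multiple of $\min(\delta,1)/(Km)$. Normalizing each player's part of the computed
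vector then yields a rational profile within distance $\delta$ of $X^*$. This completes the
reduction.

Finally, logit limits are Nash equilibria, and approximating a Nash equilibrium of a
three-player game is \FIXPA-complete \cite{EY}. So the two-player task is \FIXPA-hard. \qed

\section{Conclusion}

We have shown that approximating a logit limit is Turing equivalent to deciding the theory
of the real exponential field, and that up to polynomial time reductions the number of
players does not matter. The task is computable if Schanuel's conjecture holds, while an
unconditional algorithm would settle Tarski's problem. Even if the conjecture holds, no
elementary bound on $\lambda$ brings logit equilibria close to their limits. We do not know
whether some other method then solves the task in elementary time.

The games that we construct are highly degenerate, and our results say nothing about
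typical games. It would be interesting to know whether Theorem~\ref{thm-main} holds for
games with identical payoffs, or for games that have a unique logit equilibrium at every
$\lambda$.

\end{document}
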